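# Nonlinear evolution of extremal cosmological black holes in Horndeski gravity and the threshold for anti-evaporation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spherically symmetric perturbations of the Nariai spacetime are studied in the full Horndeski theory, without linearising the field equations. The background scalar is constant and the Horndeski functions are arbitrary smooth functions. The outcome depends on the sign of one effective mass squared $m^2$. For $m^2>0$, and for shift-symmetric theories, we prove that no anti-evaporation occurs. Every observer either leaves the Nariai region through trapped or anti-trapped spheres, or sees exponential convergence to a Schwarzschild–de Sitter or Nariai solution. In particular, near-extremal black holes are nonlinearly stable in spherical symmetry. For $m^2<0$ and a ghost-free scalar, we construct solutions that start arbitrarily close to a near-extremal black hole and whose horizon grows past the Nariai value. This holds for the Wald entropy and, under a generic condition, for the area.

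## I. Introduction

The largest Schwarzschild–de Sitter black hole is described by the Nariai spacetime $dS_2\times S^2$ [1]. It is unstable already in General Relativity, since its spheres may collapse in some regions and expand in others [2,3]. Bousso and Hawking found that one-loop corrections could also make the horizon of a nearly maximal black hole grow, an effect known as anti-evaporation [4]. This effect has been questioned [5], and was recently attributed to a quantum state that is singular on the horizons [6]. Classical anti-evaporation has been reported, from linearised equations, in $F(R)$ and Gauss–Bonnet gravities [7,8].

Horndeski gravity is the most general scalar-tensor theory with second order field equations [9,10]. Ayuso and Sáez-Chillón Gómez [11] considered its subclass $G_4=G_4(\phi)$, $G_5=0$, and linearised about a Nariai solution with constant scalar. They obtained a constant horizon radius, and expected anti-evaporation to appear beyond linear order. For the full theory, linear perturbations of Schwarzschild black holes [12] and of general spherical backgrounds [13] have been studied, and local well-posedness is known at weak coupling [14]. Nonlinear stability of slowly rotating de Sitter black holes was proved for the vacuum Einstein equations in [15], at fixed subextremal mass. We know of no nonlinear result for the extremal regime of Horndeski gravity.

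The present paper treats the nonlinear problem for all four Horndeski Lagrangians, with no restriction on the size of the couplings. For $m^2>0$, the expectation of [11] fails: the horizon changes by a bounded amount, which we compute, and then settles down. For $m^2<0$, anti-evaporation does occur, even within the subclass of [11].

The proofs use three known ideas. These are the reduction of the near-Nariai geometry to two-dimensional dilaton gravity [16], the improved decay of higher derivatives due to the red-shift [17,18], and Ważewski's shooting argument [19].

The paper is organised as follows. Section II introduces the theory and the backgrounds. Section III reduces the field equations to a symmetric hyperbolic system. Section IV contains the two main theorems, and Section V the conclusions. Constraint propagation and the energy estimates are proved in the Appendices.

## II. Near-Nariai spacetimes in Horndeski gravity

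With $X=-\frac12\nabla_\mu\phi\nabla^\mu\phi$, we consider the Lagrangian

$$
\begin{aligned}
\mathcal L={}&G_2-G_3\Box\phi+G_4R+G_{4X}\left[(\Box\phi)^2-\phi_{;\mu\nu}\phi^{;\mu\nu}\right]+G_5G^{\mu\nu}\phi_{;\mu\nu}\\
&-\tfrac16G_{5X}\left[(\Box\phi)^3-3\Box\phi\,\phi_{;\mu\nu}\phi^{;\mu\nu}+2\phi_{;\mu\nu}\phi^{;\nu\lambda}\phi^{;\mu}{}_{;\lambda}\right]+\xi(\phi)\,\mathcal G .
\end{aligned}\tag{1}
$$

The Einstein–Hilbert term is included in $G_4$. The background scalar is $\phi=0$, and the functions $G_i(\phi,X)$ are smooth near $(0,0)$. We also allow a smooth coupling to the Gauss–Bonnet invariant $\mathcal G$, with $\xi(0)=\xi'(0)=0$. Its field equations are again of second order.

All coefficients below are evaluated at $\phi=X=0$. Metrics with $R_{\mu\nu}=\Lambda g_{\mu\nu}$ solve the metric and scalar equations when

$$
G_2+2\Lambda G_4=0,\qquad G_{2\phi}+4\Lambda G_{4\phi}=0 .\tag{2}
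$$

We assume (2) with $\Lambda>0$ and $G_4>0$, and define

$$
\begin{aligned}
Z&=G_{2X}-2G_{3\phi}+2\Lambda(G_{4X}-G_{5\phi})+\frac{3G_{4\phi}^2}{G_4},\qquad \kappa=\frac{G_{4\phi}}{2G_4},\\
m^2&=-\frac1Z\left(G_{2\phi\phi}+4\Lambda G_{4\phi\phi}+\frac{4\Lambda G_{4\phi}^2}{G_4}+8\Lambda^2\xi''\right).
\end{aligned}\tag{3}
$$

Throughout, $Z\neq0$. The scalar is ghost-free when $Z>0$. For $\Lambda=0$, $m$ reduces to the effective mass of [12]. From now on we choose units with $\Lambda=G_4(0,0)=1$.

A spherically symmetric metric has the form $g=h+r^2d\Omega_2^2$, with $h$ two-dimensional. Besides the area radius $r$, we use the *entropy radius* $\rho$:

$$
\rho^2=F(\phi)\,r^2+4\xi(\phi),\qquad F(\phi)=G_4(\phi,0),\qquad \psi=\rho-1 .\tag{4}
$$

Up to a constant factor, $\rho^2$ is the Wald entropy [20] of the couplings $FR+\xi\mathcal G$. If $F$ is constant and $\xi=0$, then $\rho=r$.

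The backgrounds form a family that is smooth across both horizons and through the extremal limit. For small $\beta$, let $r_*=\sqrt{1-\beta^2}$ and

$$
h=-dt^2+(dy-w_\beta\,dt)^2,\qquad r=r_*+\beta y,\qquad w_\beta=y\sqrt{\frac{r+2r_*}{3r}} .\tag{5}
$$

Then

$$
(\nabla r)^2=\beta^2(1-w_\beta^2)=f_\beta(r),\qquad f_\beta(r)=1-\frac{2r_*^3}{3r}-\frac{r^2}{3}.
$$

For $\beta\ne0$, this is the Schwarzschild–de Sitter metric of mass $r_*^3/3$, with static time $d\tau=dt+w_\beta\,dy/(1-w_\beta^2)$. For $\beta=0$, it is the Nariai metric. The horizons lie at $w_\beta=\pm1$, and their radii are

$$
r_b(\beta)=1-|\beta|+O(\beta^2)\le1\le r_c(\beta)=1+|\beta|+O(\beta^2).
$$

Let $e_0,e_1$ be an orthonormal frame of $h$, with $e_0$ future directed. For any function $\chi$, write $\chi_a$ and $\chi_{ab}$ for the frame components of $\nabla\chi$ and $\nabla\nabla\chi$. A sphere is *trapped* if $r_0<-|r_1|$, *anti-trapped* if $r_0>|r_1|$, and *marginal* if $(\nabla r)^2=0$. Following [21], a *future outer trapping horizon* is a smooth family of spheres with

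$$
r_0+r_1=0,\qquad r_0-r_1<0,\qquad (e_0-e_1)(r_0+r_1)<0 .\tag{6}
$$

The same definitions apply with $\rho$ in place of $r$. By anti-evaporation we mean growth of the black hole horizon by an amount that does not tend to zero with the initial perturbation.

## III. Reducing the field equations

### A. The two-dimensional action

After integration by parts, (1) becomes

$$
FR+G_2(\phi,0)+\xi\mathcal G+(G_{2X}-2G_{3\phi})X+(G_{4X}-G_{5\phi})G^{\mu\nu}\phi_{;\mu}\phi_{;\nu},
$$

plus terms at least cubic in $\phi$ and its derivatives. Let $K$ be the Gaussian curvature of $h$, and let $\Box$ now refer to $h$. Then

$$
\begin{aligned}
r^2R&=2Kr^2+2-2(\nabla r)^2-4r\Box r,\\
r^2\mathcal G&=8K\left[1-(\nabla r)^2\right]+8\left[(\Box r)^2-r_{ab}r^{ab}\right],\\
r^2G_{ab}&=-\left[1-(\nabla r)^2\right]h_{ab}-2r(r_{ab}-h_{ab}\Box r).
\end{aligned}
$$

Denote by $\mathcal R$ any term which, for arbitrary $h$, is at least quadratic in $\phi$ and at least cubic in $(\phi,\psi)$ jointly, derivatives included. The reduced Lagrangian is

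$$
2K\rho^2+2F+r^2G_2(\phi,0)+2F(\nabla r)^2+4r\nabla F\cdot\nabla r-\tfrac12(Z-12\kappa^2)(\nabla\phi)^2+\mathcal R .
$$

Substituting $r^2=(\rho^2-4\xi)/F$ and using (2) and (3), it becomes

$$
2K\rho^2+2(1-\rho^2)(1+2\kappa\phi)+2(\nabla\rho)^2+4\kappa\rho\nabla\rho\cdot\nabla\phi-\tfrac Z2\left[(\nabla\phi)^2+m^2\phi^2\right]+\mathcal R .\tag{7}
$$

Varying $h$ and eliminating the trace gives

$$
\begin{aligned}
2\rho\rho_{ab}={}&h_{ab}\Big[(1-\rho^2)(1+2\kappa\phi)-(\nabla\rho)^2-2\kappa\rho\nabla\rho\cdot\nabla\phi+\tfrac Z4\big((\nabla\phi)^2-m^2\phi^2\big)\Big]\\
&+4\kappa\rho\,\rho_{(a}\phi_{b)}-\tfrac Z2\phi_a\phi_b+\mathcal R .
\end{aligned}\tag{8}
$$

Varying $\rho$ and $\phi$ gives

$$
K=1+2\kappa\phi+\frac{\Box\rho}{\rho}+\kappa\Box\phi+\dots,\qquad
Z(\Box\phi-m^2\phi)=4\kappa\left[\rho\Box\rho+(\nabla\rho)^2-1+\rho^2\right]+\dots\tag{9}
$$

The terms omitted in the first equation are at least quadratic in $\phi$. Those omitted in the second are at least linear in $\phi$ and at least quadratic in $(\phi,\psi)$.

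Since the theory has second order equations, (8) and (9) are five smooth relations among $K$, $\rho$, $\phi$ and the first two derivatives of $\rho$ and $\phi$. Put

$$
p=\phi_{01},\quad q=\phi_{11},\qquad S=(\phi,\phi_0,\phi_1,p,q),\quad N=(\psi,\psi_0,\psi_1),\quad V=(S,N).
$$

At the Nariai solution, the Jacobian with respect to $(\psi_{ab},\phi_{00},K)$ is triangular, and it is invertible because $Z\ne0$. By the implicit function theorem, the field equations near Nariai are *equivalent* to

$$
\psi_{ab}=\Psi_{ab}(V),\qquad \phi_{00}=\Phi(V),\qquad K=\mathcal K(V),\tag{10}
$$

with smooth right-hand sides.

At $S=0$, the five equations are solved by $\phi_{00}=0$, $\psi_{ab}=\mu h_{ab}$ and $K=1+2\mu/\rho$, where

$$
\mu=\frac{1-\rho^2-(\nabla\rho)^2}{2\rho}=-\psi+O(|N|^2).
$$

By uniqueness, $\Phi$ vanishes whenever $S$ does. Inserting the trace of (8) into (9), we obtain

$$
\Phi=q-m^2\phi+O(|S||V|),\qquad \mathcal K=1+O(|V|),\tag{11}
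$$

$$
\Psi_{ab}=h_{ab}\Big[\mu+\tfrac Z8\big((\nabla\phi)^2-m^2\phi^2\big)+O(|S||N|)\Big]+2\kappa\psi_{(a}\phi_{b)}-\tfrac Z4\phi_a\phi_b+O(|S|^2|V|).\tag{12}
$$

Each error is a finite sum of monomials of the indicated degrees times smooth functions of $V$. It therefore obeys the corresponding product estimate in Sobolev norms.

At linear order, these equations read $\psi_{ab}=-\psi h_{ab}$ and $\Box\phi=m^2\phi$. The first makes $\psi^2+(\nabla\psi)^2$ constant, so $\rho$ is constant where $(\nabla\rho)^2=0$. This recovers the result of [11] for the entropy radius, as the combination of perturbations determined there is proportional to $\psi$. However, the scalar does propagate. The opposite conclusion in [11] involves dividing by $G_{2\phi}+4\Lambda G_{4\phi}$, which vanishes by (2).

### B. The Cauchy problem

We use Gaussian coordinates:

$$
h=-dt^2+\alpha^2dx^2,\qquad e_0=\partial_t,\qquad e_1=\alpha^{-1}\partial_x,\qquad H=e_0\ln\alpha .
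$$

Then $[e_0,e_1]=-He_1$ and $K=e_0H+H^2$. For any function $\chi$,

$$
\chi_{00}=e_0\chi_0,\qquad \chi_{01}=e_0\chi_1=e_1\chi_0-H\chi_1,\qquad \chi_{11}=e_1\chi_1-H\chi_0 .
$$

Let $\eta=H-1$ and $U=(S,N,\eta)$. Equations (10) split into the constraints

$$
\begin{aligned}
e_1\phi&=\phi_1,& e_1\phi_0&=p+H\phi_1,& e_1\phi_1&=q+H\phi_0,\\
e_1\psi&=\psi_1,& e_1\psi_0&=\Psi_{01}+H\psi_1,& e_1\psi_1&=\Psi_{11}+H\psi_0,
\end{aligned}\tag{13}
$$

and the evolution equations

$$
\begin{gathered}
e_0\phi=\phi_0,\qquad e_0\phi_0=\Phi,\qquad e_0\phi_1=p,\\
e_0\psi=\psi_0,\qquad e_0\psi_0=\Psi_{00},\qquad e_0\psi_1=\Psi_{01},\qquad e_0H=\mathcal K-H^2,\\
e_0p=D_1\Phi-2Hp-\mathcal K\phi_1,\qquad e_0q=e_1p-H(\Phi+q)-\mathcal K\phi_0 .
\end{gathered}\tag{14}
$$

The last two follow by commuting derivatives. In them, $D_1\Phi$ is $e_1\Phi$ expanded by the chain rule, with (13) substituted. Thus $D_1\Phi=\Phi_pe_1p+\Phi_qe_1q+O(|S|)$, and the only spatial derivatives in (14) are $e_1p$ and $e_1q$.

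Multiplying the $q$ equation by $\Phi_q\approx1$ makes (14), together with $e_0\ln\alpha=H$, symmetric hyperbolic. Its speeds are $0$ and $\pm1+O(|V|)$. Smooth data therefore have a unique smooth local solution, which depends continuously on them. The solution continues as long as its $C^1$ norm stays bounded and $V$ stays small [22]. Appendix A shows that the constraints propagate.

Fix $\ell\ge2$. We prescribe smooth data satisfying (13) on $|x|\le\ell+1$, with $\alpha=1$. One may choose small functions $\phi,\phi_0,\eta$ and the value of $N$ at one point, and (13) determines the rest.

An *observer* is a geodesic $x=x_0\in[-1,1]$. Let $y$ be the signed proper distance from it at fixed $t$. In the coordinates $(t,y)$,

$$
e_1=\partial_y,\qquad e_0=\partial_t+w\,\partial_y,\qquad w=\int_0^yH\,dy' .
$$

We work in the strip $D(x_0)=\{t\ge0,\ |y|\le\ell\}$. For small $U$, all characteristics and light rays cross its sides outwards. So no boundary conditions are needed, and the solutions in different strips agree on their overlaps. The solution (5) is a time-independent $U_\beta(y)$, with $U_0=0$.

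## IV. The anti-evaporation regime

Let $\|\cdot\|$ be the Sobolev norm with $k$ derivatives on $|y|\le\ell$, or on $|x|\le\ell+1$ for initial data. The integer $k$ depends only on $m^2$ and is fixed in Appendix B. Constants depend only on the theory, on $\ell$ and on the rate $\gamma$ below.

For $m^2>0$, fix $\gamma$ with

$$
0<\gamma<\gamma_0=\operatorname{Re}\left(\tfrac12-\sqrt{\tfrac14-m^2}\right).
$$

For $m^2<0$, let $s$ be the positive root of $s^2+s+m^2=0$, and put $S_*=(1,s,0,0,-s)$. Write $n(t)=|N(t,0)|$. The following estimates are proved in Appendix B.

**Lemma.** *Suppose that $\|U\|\le\delta$ on $[0,T]$, with $\delta$ sufficiently small. Then on $[0,T]$:*

*(a) $\|N\|\le C(n+\|S\|^2)$ and $\|\eta(t)\|\le C\|\eta(0)\|+C\sup_{[0,t]}(n+\|S\|)$.*

*(b) If $m^2>0$, then $\|S(t)\|\le Ce^{-\gamma t}\|S(0)\|$.*

*(c) If $m^2<0$, there is a fixed linear combination $z$ of the derivatives of $S$ at $y=0$, with $z=1$ for $S\equiv S_*$, that has the following property. If $z\ne0$ and $\|S-zS_*\|\le\delta|z|$ at $t=0$, then*

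$$
\|S-zS_*\|\le C\delta|z|,\qquad \dot z=(s+O(\delta))z .
$$

Put $u=\psi+\psi_0$ and $v=\psi-\psi_0$. By (12) and (14),

$$
e_0u=u+O(|V|^2),\qquad e_0v=-v+O(|V|^2),\qquad e_0\psi_1=O(|S||V|).\tag{15}
$$

The growing mode $u$ is the instability already present in General Relativity. We will integrate (15) along lines $x=\text{const}$, which stay in the strip when followed into the past.

### A. Case $m^2>0$

**Theorem 1.** *Let $m^2>0$. There are $\varepsilon_0,\delta_1>0$ such that the following holds for data with $\|U(0)\|\le\varepsilon$, where $0<\varepsilon\le\varepsilon_0$. Put $\sigma=\|S(0)\|$. Each observer is of exactly one of three types.*

- *Type $-$: the solution exists in $D(x_0)$ until the observer reaches a trapped sphere with $u=-\delta_1$.*
- *Type $+$: the solution exists in $D(x_0)$ until the observer reaches an anti-trapped sphere with $u=\delta_1$.*
- *Type $0$: the solution exists in all of $D(x_0)$, and $\|U\|\le C\varepsilon$.*

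*Every marginal sphere in these regions has $|r-1|\le C\varepsilon$. Between observers of types $+$ and $-$ there is one of type $0$. For each observer of type $0$, there is a number $\beta=\psi_1|_{t=0,\,x=x_0}+O(\varepsilon\sigma)$ with the following properties.*

*(i) $\|S(t)\|\le C\sigma e^{-\gamma t}$ and $\|U(t)-U_\beta\|\le C\varepsilon e^{-\gamma t}$.*

*(ii) The past of the observer is bounded by two event horizons, generated by $L=e_0\pm e_1$. Their radii tend to $r_b(\beta)\le1$ and $r_c(\beta)\ge1$, and on each of them*

$$
|r(t)-r(\infty)|\le C\sigma e^{-\gamma t},\qquad |\rho(t)-\rho(\infty)|\le C\sigma^2e^{-2\gamma t}.
$$

*(iii) On each event horizon,*

$$
\rho(\infty)-\rho(0)=\frac Z4\int_0^\infty(1-e^{-t})(L\phi)^2\,dt+O(\varepsilon\sigma^2).\tag{16}
$$

*Proof. Step 1: the three types.* Fix a small $\delta$, and assume $\|U\|\le\delta$ up to some time. Part (b) of the Lemma gives $\|S\|\le C\sigma e^{-\gamma t}$.

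On a line $x=\text{const}$, let $\bar u(t)=\sup_{[0,t]}|u|$. The last two equations of (15), followed by the first, give

$$
|\psi_1|\le C\varepsilon,\qquad |v|\le C(\varepsilon+\bar u^2),\qquad e_0u=u+O(\varepsilon^2+\bar u^2).\tag{17}
$$

Choose $C_0$ large. From the first time at which $|u|\ge C_0\varepsilon^2$, the last equation shows that $u$ keeps its sign and that $e_0|u|\ge|u|/2$. Hence $\bar u\le\max(|u|,C_0\varepsilon^2)$.

Apply this on the observer's line. Part (a) gives $\|U\|\le C(\varepsilon+\bar u)$. For $\varepsilon_0\ll\delta_1\ll\delta$, this improves the assumed bound, so the solution exists as long as $|u|\le\delta_1$ at the observer.

If $|u|<C_0\varepsilon^2$ there for all time, the observer is of type $0$. Otherwise $u$ reaches $\pm\delta_1$ in finite time. Since $r_a=\psi_a+O(|S|)$, at that time

$$
r_0=\pm\tfrac12\delta_1+O(\varepsilon+\delta_1^2),\qquad r_1=O(\varepsilon).
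$$

The sphere is therefore anti-trapped or trapped, according to the sign.

Type $\pm$ is equivalent to having $\pm u>C_0\varepsilon^2$ at some time, which is an open condition on $x_0$. An interval is not a union of two disjoint non-empty open sets. So an observer of type $0$ lies between any two of opposite types.

On a marginal sphere, $|r_0|=|r_1|$, so $|\psi_0|\le C\varepsilon$. Applying (17) on the line through this sphere gives

$$
|u|\le|v|+2|\psi_0|\le C(\varepsilon+u^2).
$$

Thus $u$, $v$ and $r-1$ are $O(\varepsilon)$ there.

*Step 2: convergence.* Consider an observer of type $0$. By (15), $\psi_1(t,0)=\beta+O(\varepsilon\sigma e^{-\gamma t})$ for some $\beta$. Let $\zeta=\rho(t,0)-r_*$. Then (12) gives

$$
\ddot\zeta=\zeta-\frac{\zeta^2+\dot\zeta^2}{2\rho}+O(\varepsilon\sigma e^{-\gamma t}).
$$

As $\zeta$ and $\dot\zeta$ are bounded, we may integrate the equation for $\zeta+\dot\zeta$ from $t=\infty$, and that for $\zeta-\dot\zeta$ from $t=0$. For $\Xi=|\zeta|+|\dot\zeta|$, this yields

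$$
\Xi(t)\le C\varepsilon e^{-\gamma t}+C\varepsilon\int_0^\infty e^{-|t-t'|}\,\Xi(t')\,dt' .
$$

Because $\gamma<1$, the integral operator has norm $O(\varepsilon)$ both on bounded functions and on functions bounded by a multiple of $e^{-\gamma t}$. Iteration gives $\Xi\le C\varepsilon e^{-\gamma t}$. So $N-N_\beta=O(\varepsilon e^{-\gamma t})$ at $y=0$.

Subtracting the constraints for $U$ and $U_\beta$ and integrating in $y$ gives

$$
\|N-N_\beta\|\le C\varepsilon e^{-\gamma t}+C\varepsilon\|\eta-\eta_\beta\| .
$$

The difference $\tilde\eta=\eta-\eta_\beta$ satisfies

$$
e_0\tilde\eta=-(2+\eta+\eta_\beta)\tilde\eta-(w-w_\beta)\partial_y\eta_\beta+\mathcal K(V)-\mathcal K(V_\beta),
$$

where $\|w-w_\beta\|\le C\|\tilde\eta\|$ and $\|\partial_y\eta_\beta\|\le C\varepsilon$. The transport estimate (B1) then gives $\frac d{dt}\|\tilde\eta\|\le-\|\tilde\eta\|+C\varepsilon e^{-\gamma t}$. This proves (i).

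*Step 3: the horizons.* Radial light rays obey $\dot y=w\pm1$, with $w=y+O(\varepsilon)$ and $\partial_yw\ge\frac12$. For each sign, the rays leaving through the two sides of the strip form disjoint non-empty open sets, and distinct rays separate exponentially. So exactly one ray of each family stays in the strip, at $y=\mp1+O(\varepsilon)$. Rays on its inner side reach the observer, and those on its outer side leave the strip. These two rays are the event horizons.

Let $y_\beta$ solve $w_\beta=\mp1$. On the corresponding horizon,

$$
\tfrac d{dt}(y-y_\beta)=(1+O(\varepsilon))(y-y_\beta)+O(\varepsilon e^{-\gamma t}).
$$

Boundedness forces $y\to y_\beta$. The radii therefore tend to $r_b(\beta)$ and $r_c(\beta)$.

Finally, put $\theta=L\rho$. Since $\nabla_LL=HL$, contracting (12) with $L^aL^b$ gives

$$
\dot\theta=(H+2\kappa L\phi)\,\theta-\tfrac Z4(L\phi)^2+O(\varepsilon\sigma^2e^{-2\gamma t}).
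$$

The coefficient of $\theta$ is $1+O(\varepsilon)$, and $\theta$ is bounded. Hence

$$
\theta(t)=\frac Z4\int_t^\infty e^{t-t'}(L\phi)^2\,dt'+O(\varepsilon\sigma^2e^{-2\gamma t}).
$$

Integrating in $t$ proves (16) and the bound on $\rho$. The bound on $r$ follows from $r=\rho+O(|\phi|)$. ∎

Equation (16) is the analogue of the Hawking–Hartle absorption formula [23]. The second order effect is thus a finite increase of entropy for $Z>0$, up to the stated error. It cannot leave the black hole above the Nariai radius.

**Corollary.** *Let $m^2>0$. There are $c,C>0$, independent of the small number $\beta_0\ne0$, with the following property. If $d=\|U(0)-U_{\beta_0}\|\le c|\beta_0|$, there is an observer of type $0$, and its limit satisfies $|\beta-\beta_0|\le Cd$. Every marginal sphere in its strip, for $r$ or for $\rho$, has radius within $Cd$ of $r_b(\beta_0)$ or $r_c(\beta_0)$.*

*Proof.* Take $\varepsilon=C|\beta_0|$, and note that $\sigma\le d$. At $t=0$ and $x=\pm1$, we have $u=\pm2\beta_0+O(\beta_0^2+d)$. These two observers are therefore of opposite types, and Theorem 1 gives the first claim.

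For the second, let $\mathcal M=\frac\rho2\left[1-(\nabla\rho)^2-\frac13\rho^2\right]$. Then

$$
\nabla_a\mathcal M=\rho\rho^b(\mu h_{ab}-\Psi_{ab})=O(|S||V|^2).
$$

Since $\mathcal M-\frac13=O(|N|^2)$, the initial value of $\mathcal M$ differs from the mass of $U_{\beta_0}$ by $O(\varepsilon d)$. By (i), this remains true throughout the strip.

On a marginal sphere $(\nabla\rho)^2=O(\varepsilon\sigma)$, so $f_{\beta_0}(\rho)=O(\varepsilon d)$. Now $f_{\beta_0}(\rho)=-(\rho-r_b)(\rho-r_c)(1+O(\varepsilon))$ and $r_c-r_b\ge|\beta_0|$. Hence $\rho$ is within $Cd$ of one of the two roots, and so is $r$. ∎

In a shift-symmetric theory, $G_i=G_i(X)$ and $\xi=0$, we have $m^2=0$, and undifferentiated $\phi$ does not enter the other equations. We may then delete $\phi$ from $S$. Part (b) of the Lemma holds with $\gamma_0=1$, as shown in Appendix B. Theorem 1 and the Corollary follow with the same proofs, and $\phi$ tends to a constant in the strip of each observer of type $0$.

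Theorem 1 also covers small perturbations of the closed Nariai universe $S^1\times S^2$. There the background has $H=\tanh t$. By continuous dependence on the data, the hypotheses hold around every observer after a fixed time.

### B. Case $m^2<0$

**Theorem 2.** *Let $Z>0$ and $m^2<0$, and fix $J\ge1$. There is an $\ell$ such that, for every sufficiently small $\beta>0$, there are smooth solutions with data arbitrarily close to $U_\beta$ and the following properties. On a time interval $[0,T]$, in the strip of a suitable observer,*

$$
\|U\|=O(\sqrt\beta),\qquad \phi=(1+O(\sqrt\beta))z,\qquad \dot z=(s+O(\sqrt\beta))z .
$$

*(i) The strip contains a future outer trapping horizon for $\rho$, on which*

$$
\rho=1-\beta+\frac{Zs}{8}z^2+O(\beta^{3/2}).\tag{18}
$$

*This radius starts at $1-\beta+O(\beta^{3/2})$ and ends above $1+J\beta$.*

*(ii) Suppose also that $G_{4\phi}\neq0$ and $m^2\ne-2$. On an initial part of $[0,T]$, the strip contains a future outer trapping horizon for $r$, on which*

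$$
r=1-\beta+\kappa(s-1)z+O(\beta^{3/2}).\tag{19}
$$

*This radius also starts at $1-\beta+O(\beta^{3/2})$ and ends above $1+J\beta$.*

*Proof.* Constants may now depend on $J$. Put

$$
J_*=2(2s+1)(J+2),\qquad \omega=\frac{Zs}8z^2 .
$$

Take $\ell=J_*+3$, increased by $s(J+2)/|s-1|$ in case (ii). Note that $m^2\neq-2$ means $s\ne1$.

*Step 1: data and bounds.* Choose $\phi=\varsigma$ and $\phi_0=s\varsigma$, where $\varsigma\ne0$ is an arbitrarily small constant with $\kappa(s-1)\varsigma\ge0$. Take $H=\partial_yw_\beta$, set $N=N_\beta$ at $x=0$, and solve (13). These data differ from $U_\beta$ by $O(|\varsigma|)$. Moreover, $S=\varsigma(S_*+O(\beta))$ in the norm $\|\cdot\|$.

Follow each observer until either $|u(t,0)|=J_*\beta$ or $\omega=(J+2)\beta$. Assume $\|U\|\le\delta=C_1\sqrt\beta$, with $C_1$ to be chosen. Part (c) of the Lemma applies and gives

$$
\|S\|\le C|z|\le C\sqrt\beta,\qquad \int|z|\,dt\le C\sqrt\beta .
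$$

The last two equations of (15) then give

$$
\sup n\le C\beta+C(\sup n)^2+C\sqrt\beta\,\sup n ,
$$

so $n\le C\beta$. By part (a), $\|N\|\le C\beta$ and $\|U\|\le C\sqrt\beta$. For small $\beta$, these constants do not depend on $C_1$. A large $C_1$ therefore improves the assumed bound, and the solution exists slightly beyond the stopping time. That time is finite, because $|z|$ grows exponentially.

Insert $S=z(S_*+O(\sqrt\beta))$ and $m^2=-s(s+1)$ into (12). Up to errors $O(\beta^{3/2})$,

$$
\Psi_{00}=\psi-(2s+1)\omega,\qquad \Psi_{11}=-\psi+\omega,\qquad \dot\omega=2s\omega .\tag{20}
$$

Also $|\Psi_{01}|\le C\beta|z|$.

Let $\lambda=\psi_0-\psi+\omega$. By (20), $e_0\lambda=-\lambda+O(\beta^{3/2})$, and initially $\lambda=O(\beta^2+|\varsigma|)$. Integrating this equation and $e_0\psi_1=\Psi_{01}$, and then using (13), we find throughout the strip

$$
\lambda=0,\qquad \psi_1=\beta,\qquad \partial_y\psi_0=\beta,\qquad \partial_y\psi_1=0,\qquad\text{up to }O(\beta^{3/2}).\tag{21}
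$$

*Step 2: choice of the observer.* At the observer,

$$
\dot u=u-(2s+1)\omega+O(\beta^{3/2}),\qquad (2s+1)\omega\le\tfrac12J_*\beta .
$$

Initially $|u|\le3\beta<J_*\beta$, and $u$ can only cross $\pm J_*\beta$ transversally. Let $I_\pm$ be the set of observers that reach $u=\pm J_*\beta$ while $\omega<(J+2)\beta$. These sets are open and disjoint.

For $x_0=\pm1$, the initial value is $u=\pm2\beta+O(\beta^2+|\varsigma|)$. As long as $\omega\le\beta^{3/2}$, we have $\dot u=u+O(\beta^{3/2})$. So $u$ reaches $\pm J_*\beta$ within a time independent of $\varsigma$. For sufficiently small $\varsigma$, the bound $\omega\le\beta^{3/2}$ does hold up to that time. Hence $\pm1\in I_\pm$.

By connectedness, some observer belongs to neither set. It stops at a time $T$ with $\omega=(J+2)\beta$. Along this observer, $\psi_0=\frac12(u+\lambda-\omega)$, so $|\psi_0(t,0)|\le J_*\beta$.

*Step 3: the horizons.* By (21),

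$$
\psi_0+\psi_1=\psi_0(t,0)+\beta(y+1)+O(\beta^{3/2}),
$$

and its $y$ derivative is positive. It therefore has exactly one zero in the strip, which depends smoothly on $t$. At this zero, $\psi=\psi_0+\omega-\lambda=-\beta+\omega+O(\beta^{3/2})$, which is (18). Up to the same error,

$$
\psi_0-\psi_1=-2\beta,\qquad (e_0-e_1)(\psi_0+\psi_1)=\Psi_{00}-\Psi_{11}=-2\beta-2s\omega .
$$

So the conditions (6) hold for $\rho$. At time $T$, $\rho=1+(J+1)\beta+O(\beta^{3/2})$. This proves (i).

For (ii), consider the times up to that at which $\kappa(s-1)z=(J+2)\beta$. During this period, $V=O(\beta)$ and $\omega=O(\beta^2)$. By (4), $r=1+\psi-\kappa\phi$ up to $O(\beta^2)$, and the same holds for its first two derivatives. Therefore

$$
r_0+r_1=\psi_0(t,0)+\beta(y+1)-\kappa sz+O(\beta^{3/2}).
$$

This again has positive $y$ derivative and, by the choice of $\ell$, exactly one zero in the strip. There $\psi=-\beta+\kappa sz+O(\beta^{3/2})$, which gives (19). Up to the same error,

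$$
r_0-r_1=-2\beta,\qquad r_{00}-r_{11}=2\psi-\kappa s(s+1)z=-2\beta-s\kappa(s-1)z .
$$

Both are negative, so (6) holds. The final radius is $1+(J+1)\beta+O(\beta^{3/2})$. ∎

## V. Conclusions

For ghost-free Horndeski theories with $m^2\neq0$, near-extremal black holes with constant scalar anti-evaporate in spherical symmetry if and only if $m^2<0$. Here the horizon is measured by the entropy radius. The same criterion holds for the area radius when $G_{4\phi}\ne0$ and $m^2\ne-2\Lambda$, or when the two radii coincide.

For $m^2>0$, a perturbation of size $d$ changes the horizon by $O(d)$ for all time. The estimates of Theorem 1 are uniform up to and including the Nariai solution. For $m^2<0$, arbitrarily small perturbations carry the horizon past the Nariai radius, while the reduced equations remain hyperbolic. In both cases the data are smooth across the horizons, which need not be true of modes written in the static chart.

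We have not treated non-spherical perturbations, non-constant background scalars, a Gauss–Bonnet coupling with $\xi'(0)\ne0$, or $m^2=0$ without shift symmetry. Nor have we followed the solutions once they leave a neighbourhood of Nariai, where the evolution depends on the global form of the functions $G_i$.

## Appendix A: Propagation of the constraints

Let $W=(\phi,\phi_0,\phi_1,\psi,\psi_0,\psi_1)$. Write (13) as $e_1W=\Gamma(U)$, and the first six equations of (14) as $e_0W=\Delta(V)$. For a solution of (14), the quantity $\mathcal C=e_1W-\Gamma$ satisfies

$$
e_0\mathcal C=e_1\Delta-He_1W-e_0\Gamma=(\partial_W\Delta-H)\,\mathcal C+\mathcal O(U,e_1p,e_1q),\tag{A1}
$$

for a fixed function $\mathcal O$. It suffices to show that $\mathcal O$ vanishes identically.

Take arbitrary values of $(U,e_1p,e_1q)$, with $V$ small. We construct fields $(h,\rho,\phi)$ that take these values at a point, and that satisfy the field equations and their first derivatives at that point.

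Let $\mathcal E_{ab}$, $\mathcal E_\rho$ and $\mathcal E_\phi$ be the variational derivatives of (7). Choosing $\psi_{ab}$, $\phi_{00}$ and $K$ by (10) makes them vanish at the point. We may still prescribe the eight third order quantities

$$
e_0\psi_{00},\quad e_1\psi_{00},\quad e_1\psi_{01},\quad e_1\psi_{11},\quad e_0\phi_{00},\quad e_1\phi_{00},\quad e_0K,\quad e_1K .
$$

We fix them by requiring the vanishing of

$$
e_0\mathcal E_{11},\quad e_1\mathcal E_{11},\quad e_1\mathcal E_{01},\quad e_1\mathcal E_{00},\quad e_0\mathcal E_\phi,\quad e_1\mathcal E_\phi,\quad e_0\mathcal E_\rho,\quad e_1\mathcal E_\rho .
$$

This is a linear system whose matrix depends only on $V$. At $V=0$, the principal part of $\mathcal E_{ab}$ is proportional to $h_{ab}\Box\psi-\psi_{ab}$. Together with (9), this shows that the matrix is triangular with non-zero diagonal. It is thus invertible for small $V$.

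By diffeomorphism invariance, $\nabla^a\mathcal E_{ab}$ is a linear combination of $\mathcal E_\rho\rho_b$ and $\mathcal E_\phi\phi_b$. This gives the remaining two conditions, $e_0\mathcal E_{00}=e_0\mathcal E_{01}=0$, at the point.

For these fields, (10) holds to first order at the point. So $\mathcal C$ and $e_0W-\Delta$ vanish there to first order, and the other equations of (14) hold there. The computation (A1) is then valid at the point and gives $\mathcal O=0$.

Consequently, (A1) is a homogeneous linear equation along each line $x=\text{const}$, and $\mathcal C=0$ persists. Equations (13) and (14) then imply (10).

## Appendix B: Proof of the Lemma

**Part (a).** By (12), the last three constraints have the form $\partial_yN=\mathsf M(U)N+O(|S|^2)$, with $\mathsf M$ smooth. Gronwall's inequality in $y$ bounds $\sup|N|$. Repeated differentiation then gives the bound on $\|N\|$.

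Next, suppose $e_0\chi=-2\chi+\mathcal F$. Apply $\partial_y^j$ for $0\le j\le k$, multiply by $2\partial_y^j\chi$ and integrate. Since $\partial_yw=1+\eta$, the leading coefficient is $1-2j-4\le-3$. The boundary terms are non-positive, and the remaining commutators contribute $O(\delta\|\chi\|^2)$. Hence

$$
\tfrac d{dt}\|\chi\|\le-(\tfrac32-C\delta)\|\chi\|+\|\mathcal F\| .\tag{B1}
$$

Taking $\chi=\eta$ and $\mathcal F=\mathcal K-1-\eta^2$ proves the bound on $\eta$.

**The scalar system.** Because $\Phi$ vanishes with $S$, the equations for $S$ are homogeneous:

$$
\partial_tS+w\,\partial_yS=A(U)\partial_yS+B(U)S .
$$

The matrix $P=\operatorname{diag}(1,1,1,1,\Phi_q)$ makes $PA$ symmetric. At $U=0$, the matrix $A_0$ exchanges $p$ and $q$ and annihilates the other components, while

$$
B_0S=\big(\phi_0,\ \ q-m^2\phi,\ \ p,\ \ -(1+m^2)\phi_1-2p,\ \ m^2\phi-\phi_0-2q\big).
$$

Its characteristic polynomial is

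$$
\det(\nu-B_0)=(\nu+1)(\nu^2+\nu+m^2)\left[(\nu+1)^2+m^2\right].\tag{B2}
$$

Fix an integer $k\ge|B_0|+3$, where $|B_0|$ is the operator norm. For $j\le k$, the derivative $S^{(j)}=\partial_y^jS$ satisfies

$$
\partial_tS^{(j)}+(w-A)\partial_yS^{(j)}=(B_0-j)S^{(j)}+R_j .\tag{B3}
$$

The Sobolev product estimates give $\|R_j\|_{L^2}\le C\delta\|S\|$. For $j\le k-2$, the same bound holds pointwise.

Define

$$
E^2=\sum_{j=k-1}^{k}\int S^{(j)}\cdot PS^{(j)}\,dy .
$$

Multiply (B3) by $2PS^{(j)}$ and integrate. The boundary terms are non-positive, and the derivatives of $P$ and $A$ are $O(\delta)$. The leading coefficient is at most $1-2j+2|B_0|\le-3$. Thus

$$
\tfrac d{dt}E^2\le-2E^2+C\delta E\|S\| .\tag{B4}
$$

Now let $\mathbf S=(S^{(0)},\dots,S^{(k-2)})|_{y=0}$. By Taylor's formula, $\|S\|$ is equivalent to $|\mathbf S|+E$. Also $|S^{(k-1)}(t,0)|\le CE$. Since $w=0$ at $y=0$, (B3) gives

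$$
\dot{\mathbf S}=\mathbf B\mathbf S+O(E)+O(\delta\|S\|).\tag{B5}
$$

The constant matrix $\mathbf B$ is block upper triangular, with diagonal blocks $B_0-j$ for $0\le j\le k-2$ and blocks $A_0$ directly above them.

**Part (b).** For $m^2>0$, (B2) shows that every eigenvalue of $\mathbf B$ has real part at most $-\gamma_0$. Take $\gamma<\gamma'<\gamma_0$, and choose a Euclidean norm in which $\mathbf S\cdot\mathbf B\mathbf S\le-\gamma'|\mathbf S|^2$. Put $Y^2=|\mathbf S|^2+\Theta E^2$. By (B4) and (B5),

$$
\tfrac d{dt}Y^2\le-2\gamma'|\mathbf S|^2+C|\mathbf S|E-2\Theta E^2+C_\Theta\,\delta Y^2\le-2\gamma Y^2 ,
$$

if $\Theta$ is first chosen large and $\delta$ then small. This proves (b).

In the shift-symmetric case, with $\phi$ deleted, the characteristic polynomial of $B_0$ is $(\nu+1)^4$. The same argument then works for every $\gamma<1$.

**Part (c).** For $m^2<0$, the roots of (B2) are $s$, $-1-s$, $-1$ and $-1\pm\sqrt{s^2+s}$. So $s$ is a simple eigenvalue of $\mathbf B$, with eigenvector $\mathbf e=(S_*,0,\dots,0)$. All its other eigenvalues are at most $s-\frac12$.

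Decompose $\mathbf S=z\mathbf e+\mathbf S'$, with $\mathbf S'$ in the complementary invariant subspace. Choose a norm on that subspace with $\mathbf S'\cdot\mathbf B\mathbf S'\le(s-\frac13)|\mathbf S'|^2$, and put $Y^2=|\mathbf S'|^2+\Theta E^2$. Then $Y$ is equivalent to $\|S-zS_*\|$. For large $\Theta$, the computation in part (b) gives

$$
\dot Y\le(s-\tfrac14)Y+C\delta(Y+|z|),\qquad |\dot z-sz|\le CY+C\delta|z| .
$$

On the boundary of the cone $Y\le C_2\delta|z|$, it follows that

$$
\frac d{dt}\ln\frac Y{|z|}\le-\frac14+\frac C{C_2}+C(1+C_2)\delta .
$$

This is negative for large $C_2$ and small $\delta$. For large $C_2$ the data lie inside the cone, so the solution remains inside it. Both claims of (c) follow. ∎
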